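\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\rank}{\mathsf{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof that rank is of Young class LU}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Downarowicz, Gutman and Huczek proved that, in every topological dynamical system, the rank of an invariant measure is an increasing limit of upper semicontinuous functions of that measure. We give a short proof, by writing the measures of rank at most $k$ as the zeros of an infimum of integrals with upper semicontinuous integrands. One argument covers all continuous maps and all invariant measures.
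\end{abstract}

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$, and let $\CM_T(X)$ be the Choquet simplex of its invariant Borel probability measures, with the weak-star topology. Each point of the simplex determines a measure-preserving system, and one would like to know which families of systems arise in this way. Numerical isomorphism invariants supply necessary conditions, because the functions they define on the simplex cannot be too irregular. The entropy function, for example, is of Young class LU: it is a nondecreasing limit of upper semicontinuous functions \cite{DS03}.

Downarowicz, Gutman and Huczek \cite{DGH} proved the same for the rank of Ornstein, Rudolph and Weiss \cite{ORW82}, and so obtained a condition that is informative in zero entropy. Theirs is the only proof we know of, and it has three stages. An integer-valued $\eps$-rank is shown to converge to the rank, with atoms handled separately through King's additive rule \cite{K88}. The $\eps$-rank is then shown to be upper semicontinuous for homeomorphisms, by adjusting the towers, their remainder and an exceptional set together. General maps are reached through a surjective enlargement, its topological natural extension, and a comparison of ranks based on entropy.

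In this note we measure the quality of $k$ towers by a single integral. Mark one point for each level. Charge a point of a level its distance to the mark, and charge a point outside the towers the maximal price $1$. The rank is at most $k$ exactly when the mean charge can be made arbitrarily small. The advantage is that \emph{enlarging the levels never increases the charge}. Hence they can be made open with no control of diameters, of the remainder or of an exceptional set, and for open levels the charge is upper semicontinuous. Since we build towers from preimages, only the continuity of $T$ is needed. The additive rule, entropy and extensions do not appear. The proof occupies Section~\ref{sec:top}; the two sections before it fix the definitions and match them with those of \cite{DGH}.

Several ingredients are borrowed. Testing rank against the metric by means of separated compact sets, and passing from measurable to closed and then to open levels, are ideas of \cite[Lemma 4.5 and Theorem 4.6]{DGH}. Towers of preimages are customary for noninvertible maps; see \cite{AC16}. The mean distance to marked points is the error functional of quantization theory \cite{GL00}. An older relative of the theorem is the folklore fact that rank-one transformations form a $G_\delta$ set in the weak topology; see \cite[Proposition 30]{KK23}.

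\section{Preliminaries}

Partitions are finite and measurable.

\begin{defn}
For partitions $\CP,\CQ$ of a probability space, $\CP\succ_\eps\CQ$ means that there is a set $Y$ of measure at least $1-\eps$ such that each set $P\cap Y$, $P\in\CP$, lies in one element of $\CQ$.
\end{defn}

\begin{defn}
A function $f$ on a metric space is \emph{upper semicontinuous} (u.s.c.) if $\{f<t\}$ is open for every real $t$. It is of \emph{Young class LU} if it is the pointwise limit, possibly infinite, of a nondecreasing sequence of u.s.c.\ functions.
\end{defn}

Finite sums and arbitrary infima of bounded nonnegative u.s.c.\ functions are u.s.c. We also use two textbook facts about Borel probability measures on a compact metric space. First, they are regular: a measurable set is approximated in measure by its compact subsets. Second, if $f$ is bounded and u.s.c., then $\mu\mapsto\int f\,d\mu$ is u.s.c.\ in the weak-star topology, because $f$ is a decreasing limit of continuous functions.

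\section{Rank of measure preserving systems}\label{sec:rank}

Let $(X,\CB,\mu,T)$ be a measure-preserving system on a standard probability space. We assume neither ergodicity nor invertibility.

\begin{defn}
Take sets $B_1,\dots,B_k\in\CB$, possibly empty, and \emph{heights} $n_1,\dots,n_k\in\Nat$. Put $I=\{(l,i):1\le l\le k,\ 0\le i<n_l\}$. If the \emph{levels} $T^{-i}B_l$, $(l,i)\in I$, are pairwise disjoint, then together with the \emph{remainder} $R$, the complement of their union, they form a \emph{$k$-tower partition} with \emph{tops} $B_l$.
\end{defn}

For $i\le j$ we have $T^{-i}A\cap T^{-j}A'=T^{-i}(A\cap T^{-(j-i)}A')$. So the levels are disjoint if and only if no top meets another level:
\begin{equation}\label{eq:disjoint}
B_l\cap T^{-j}B_{l'}=\emptyset\quad\text{whenever }(l',j)\in I,\ (l',j)\ne(l,0).
\end{equation}

\begin{defn}\label{def:rank}
The \emph{rank} of $\mu$ is the least $k\in\Nat$ with the following property: for every partition $\CQ$ and every $\eps>0$, some $k$-tower partition $\CP$ satisfies $\CP\succ_\eps\CQ$ and $\mu(R)<\eps$. If there is no such $k$, then $\rank(\mu)=\infty$.
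\end{defn}

In \cite{DGH} towers are written with forward images, and rank is an isomorphism invariant which is infinite unless $T$ is invertible mod $\mu$ (see Remark 3.3 and the proof of Theorem 4.2 there). The next remark confirms that Definition~\ref{def:rank} gives the same number for every system.

\begin{rem}\label{rem:same}
(a) If $T$ is an invertible transformation, the tower with top $B$ and height $n$ is $A,TA,\dots,T^{n-1}A$, where $A=T^{-(n-1)}B$. The two definitions are then identical.

(b) Definition~\ref{def:rank} ignores null sets, and so is invariant under isomorphism. Indeed, if the levels are disjoint only mod $\mu$, removing from each top its null intersections with the other levels restores \eqref{eq:disjoint}.

(c) If $\rank(\mu)=k<\infty$, then $T$ is invertible mod $\mu$, that is, $T^{-1}\CB=\CB$ mod $\mu$. This well-known fact is quoted in \cite{DGH}, and can be checked directly. A point $x$ of positive mass is periodic and the masses along its orbit are equal, so $\{x\}=T^{-1}\{Tx\}$ mod $\mu$. If a set $A$ contains no such point, let $\CQ$ consist of $X\setminus A$ and of pieces of $A$ of measure less than $\eps$. Take $\CP\succ_\eps\CQ$ with $\mu(R)<\eps$, and the corresponding set $Y$. The union of the levels which meet $A\cap Y$ and are not tops belongs to $T^{-1}\CB$. It differs from $A$ only within $X\setminus Y$, $R$ and at most $k$ pieces, hence by at most $(k+2)\eps$ in measure. Let $\eps\to0$.
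\end{rem}

\section{Rank in topological systems}\label{sec:top}

From now on $(X,d)$ is a compact metric space and $T:X\to X$ is continuous, not necessarily injective or surjective. Replacing $d$ by $\min\{d,1\}$, we assume that $d\le1$. By Remark~\ref{rem:same}(b), completing the Borel $\sigma$-algebra does not affect the rank, so all tops will be Borel sets.

\begin{thm}[{\cite[Theorem 4.2]{DGH}}]\label{thm:main}
The function $\rank:\CM_T(X)\to\Nat\cup\{\infty\}$ is of Young class LU.
\end{thm}

\begin{defn}
A $k$-tower partition is \emph{marked} by choosing a point $c_{l,i}\in X$ for each $(l,i)\in I$. Its \emph{error function} $e:X\to[0,1]$ equals $d(\cdot,c_{l,i})$ on $T^{-i}B_l$ and $1$ on $R$. Equivalently,
\begin{equation}\label{eq:error}
e=1-\sum_{(l,i)\in I}\ind_{T^{-i}B_l}\cdot\bigl(1-d(\cdot,c_{l,i})\bigr).
\end{equation}
For $\mu\in\CM_T(X)$ let
\[
E_k(\mu)=\inf\int e\,d\mu,
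\]
where the infimum is over all marked $k$-tower partitions.
\end{defn}

\begin{lem}\label{lem:zero}
$\rank(\mu)\le k$ if and only if $E_k(\mu)=0$.
\end{lem}

\begin{proof}
Suppose that $\rank(\mu)\le k$, and let $\CQ$ be a partition into sets of diameter less than $\eps$. Take a $k$-tower partition $\CP\succ_\eps\CQ$ with $\mu(R)<\eps$, and the corresponding set $Y$. Mark each level $L$ by a point of $L\cap Y$, or arbitrarily if there is none. Then $e<\eps$ on $Y\setminus R$, so $\int e\,d\mu\le3\eps$. Hence $E_k(\mu)=0$.

Conversely, suppose that $E_k(\mu)=0$, and fix a partition $\CQ$ and $\eps>0$. Choose compact sets $K_Q\subset Q$, $Q\in\CQ$, whose union $K$ has measure greater than $1-\eps/2$. Choose $\delta\in(0,1]$ such that points of different sets $K_Q$ are at least $2\delta$ apart. Take a marked $k$-tower partition $\CP$ with $\int e\,d\mu<\eps\delta/2$. By Markov's inequality, the set $Y=K\cap\{e<\delta\}$ has measure greater than $1-\eps$. It misses $R$, so $\mu(R)<\eps$. Two points of $Y$ in the same level are closer than $\delta$ to its mark, so they lie in the same $K_Q$. Thus $\CP\succ_\eps\CQ$.
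\end{proof}

\begin{lem}\label{lem:usc}
The function $E_k$ is u.s.c.\ on $\CM_T(X)$.
\end{lem}

\begin{proof}
If the tops are open, then so are all the levels. By \eqref{eq:error}, $e$ is then u.s.c., and hence so is $\mu\mapsto\int e\,d\mu$. It is therefore enough to show that the infimum defining $E_k(\mu)$ can be restricted to open tops.

Fix $\mu$, $\eps>0$ and a marked $k$-tower partition with tops $B_l$. Choose compact sets $K_l\subset B_l$ with $\sum_l n_l\,\mu(B_l\setminus K_l)<\eps$, and let $U_l$ be the open $\delta$-neighborhood of $K_l$. For small $\delta$ the sets $U_l$ satisfy \eqref{eq:disjoint}. Otherwise, for some $l$ and some $(l',j)\in I\setminus\{(l,0)\}$, there would be points $x_s$ with $d(x_s,K_l)\to0$ and $d(T^jx_s,K_{l'})\to0$. A limit point of $(x_s)$ would belong to $K_l\cap T^{-j}K_{l'}$, which is empty.

Keep the heights and the marks, and let $e_B,e_K,e_U$ be the error functions for the three choices of tops. Since $U_l\supset K_l$, formula \eqref{eq:error} gives $e_U\le e_K$. Also $e_K=e_B$ outside $\bigcup_{(l,i)\in I}T^{-i}(B_l\setminus K_l)$, a set of measure less than $\eps$ by invariance. Therefore
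\[
\int e_U\,d\mu\le\int e_K\,d\mu\le\int e_B\,d\mu+\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:usc}, the functions
\[
r_m=1+\sum_{k=1}^m\min\{1,mE_k\}
\]
are u.s.c. As $m\to\infty$, they increase to $1+\#\{k\in\Nat:E_k>0\}$, which is the rank by Lemma~\ref{lem:zero}.
\end{proof}

\section{Remarks and open questions}

Neither remark below is needed for the proof.

\begin{rem}
The same proof works when $X$ is only a Polish space, with the topology of weak convergence on measures. The two facts about measures in Section~2 remain valid, and Lemma~\ref{lem:usc} uses only the compactness of the sets $K_l$. In the first half of Lemma~\ref{lem:zero}, cut a compact set of measure greater than $1-\eps$ into small pieces, add its complement to $\CQ$, and remove that complement from $Y$.
\end{rem}

\begin{rem}
Forward towers must be understood in an invertible model of the system, as in Section~\ref{sec:rank}. Literal forward images under a noninvertible map need not give an isomorphism invariant, because a null set can have a large image.

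For an example, let $(W,\nu)$ be the union of two dyadic odometers, each of mass $1/2$. This system has rank $2$. Enumerate the rationals of $[0,1]$ as $q_1,q_2,\dots$, and let $D$ consist of the segment $[0,1]\times\{0\}$ and the points $p_{j,m}=(q_j,2^{-j-m})$, $j,m\ge1$. Let $D$ carry the continuous map which fixes the segment and sends $p_{j,m}\mapsto p_{j,m-1}$, where $p_{j,0}=(q_j,0)$. In the product system $D\times W$, the measures $\mu_t=\delta_{(t,0)}\times\nu$ are all isomorphic. For irrational $t$ nothing enters the fiber over $(t,0)$ from outside, and literal images give rank $2$. For $t=q_j$, take cylinder towers of heights $h\ll H$ in the two odometers. Place the base of the tall one over $p_{j,0}$ and that of the short one over $p_{j,H-h}$. The union of these bases has $H$ disjoint successive images. Outside a set of measure $h/(2H)$ they are single cylinders, so literal images would give rank $1$. Theorem~\ref{thm:main} would fail for that reading, since the rationals are not a $G_\delta$ set.
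\end{rem}

We have not addressed the converse problems posed in \cite[Section 5]{DGH}. The principal one asks which functions of class LU on a metrizable Choquet simplex are rank functions of topological systems.

\begin{thebibliography}{ORW82}

\bibitem[AC16]{AC16}
A.~Avila and P.~Candela.
\newblock Towers for commuting endomorphisms, and combinatorial applications.
\newblock {\em Ann. Inst. Fourier}, 66, 2016. arXiv:1507.07010.

\bibitem[DGH12]{DGH}
T.~Downarowicz, Y.~Gutman and D.~Huczek.
\newblock Rank as a function of measure.
\newblock arXiv:1206.0235, 2012.

\bibitem[DS03]{DS03}
T.~Downarowicz and J.~Serafin.
\newblock Possible entropy functions.
\newblock {\em Israel J. Math.}, 135:221--250, 2003.

\bibitem[GL00]{GL00}
S.~Graf and H.~Luschgy.
\newblock {\em Foundations of Quantization for Probability Distributions}.
\newblock Lecture Notes in Mathematics 1730, Springer, 2000.

\bibitem[Kin88]{K88}
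J.~L. King.
\newblock Joining-rank and the structure of finite rank mixing transformations.
\newblock {\em J. Analyse Math.}, 51:182--227, 1988.

\bibitem[KK23]{KK23}
P.~Koltai and P.~Kunde.
\newblock A Koopman--Takens theorem: Linear least squares prediction of nonlinear time series.
\newblock arXiv:2308.02175, 2023.

\bibitem[ORW82]{ORW82}
D.~S. Ornstein, D.~J. Rudolph and B.~Weiss.
\newblock Equivalence of measure preserving transformations.
\newblock {\em Mem. Amer. Math. Soc.}, 37(262), 1982.

\end{thebibliography}

\end{document}
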